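\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EM}{\operatorname{EM}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\partial\Delta}

\title{Completions of Pro-Spaces with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pro-space, completion, Vop\v{e}nka's principle, right properness}
\subjclass{55P60, 55U35 (Primary); 03E55, 20K20 (Secondary)}

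\begin{document}

\begin{abstract}
Let $\C$ be a class of abelian groups. We ask whether the strict model
structure on pro-spaces can be localized at the maps that are
isomorphisms on cohomology with coefficients in each member of $\C$.
Isaksen proved this when $\C$ consists of one ring, or of all modules
over a ring. We show that it holds for every $\C$ if and only if
Vop\v{e}nka's principle is true. We also determine exactly which of
these model structures are right proper, which answers a question of
Isaksen.
\end{abstract}

\maketitle

\section{Introduction}

To complete a space is to discard what a chosen family of invariants
cannot see. If the result is allowed to be a pro-space, as with the
towers of Bousfield and Kan \cite{BK}, then no hypothesis on the space is
needed. Isaksen \cite[Thms.~1.1 and 1.2]{I1} expressed this by means of
two model structures on pro-spaces for each ring $R$. One inverts the
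isomorphisms on cohomology with coefficients in $R$, and the other
inverts the isomorphisms on cohomology with coefficients in all
$R$-modules. Our aim is to find out how freely the coefficients can be
chosen.

Let $K$ be a class of Kan complexes. A map $X\to Y$ of pro-spaces is a
\textbf{$K$-equivalence} if
$\colim_t\Map(Y_t,A)\to\colim_s\Map(X_s,A)$ is a weak equivalence for
all $A$ in $K$. We call $K$ \textbf{admissible} if the $K$-equivalences
are the weak equivalences of a model structure with the usual
cofibrations, the essentially levelwise monomorphisms. For a class $\C$
of abelian groups, a \textbf{$\C$-equivalence} is an isomorphism on
$H^*(-;M)$ for all $M$ in $\C$, and admissibility is defined in the same
way. This is the special case in which $K$ consists of Eilenberg-Mac Lane
spaces.

Every set $K$ is admissible, by work of Christensen and Isaksen
\cite{CI}. The most general result that we know for proper classes is due
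to Hoyois \cite[\S3]{H}. He extended Isaksen's argument to construct the
localization, in $\infty$-categorical form, whenever $K$ is the essential
image of an accessible functor. Our main theorem determines when all such
hypotheses can be dropped.

\begin{thm}\label{thm:main}
Fix a prime $p$. The following statements are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every class of Kan complexes is admissible.
\item Every class of abelian groups is admissible.
\item Every class of torsion-free $\Z_{(p)}$-modules is admissible.
\item For every class $K$ of Kan complexes, the $K$-equivalences are the
weak equivalences of some model structure on pro-spaces, with no
condition on its cofibrations.
\end{enumerate}
\end{thm}

Vop\v{e}nka's principle is a large cardinal axiom, and it fails in the
constructible universe. Hence it is consistent with ZFC that ordinary
cohomology, with a suitable class of constant coefficients, has no
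completion. Nothing of this kind happens for maps of spaces. There a class
of coefficients can always be replaced by a set, because $D(\Z)$ has only
a set of localizing subcategories \cite{N}.

The theorem should be compared with localization of spaces at a class of
maps. Such localizations exist under Vop\v{e}nka's principle \cite{CSS},
but the exact strength of homotopy reflectivity is the weak Vop\v{e}nka
principle \cite{CG}, which is strictly weaker \cite{W}. For pro-spaces the
full principle is needed.

The positive direction rests on the next result, which uses no large
cardinals. We say that $K$ \textbf{has solution sets} if, for each space
$X$, there is a set $K_X\subseteq K$ such that every map from $X$ to a
member of $K$ factors through a member of $K_X$.

\begin{thm}\label{thm:zfc}
A class of Kan complexes that has solution sets is admissible, and its
model structure is left proper and simplicial. In particular, such a model
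structure exists for
\begin{enumerate}
\item any class of modules over a ring of positive characteristic or over
a $\Q$-algebra;
\item the maps that induce isomorphisms of pro-groups $E_n(X)\to E_n(Y)$
for all integers $n$, where $E$ is any spectrum.
\end{enumerate}
\end{thm}

This is a modest extension of the arguments of Isaksen and Hoyois, and its
proof is a small object argument of the kind studied by Chorny \cite{C}.
Related model structures for generalized homology appear in \cite{FI}.
Together, the two theorems settle the matter for the rings used by
Bousfield and Kan.

\begin{cor}
If $R$ is $\Z/n$ with $n\geq 1$, or $R=\Q$, then every class of
$R$-modules is admissible. If $R$ is a proper subring of $\Q$, then this
statement is equivalent to Vop\v{e}nka's principle.
\end{cor}

Indeed, a proper subring of $\Q$ is contained in some $\Z_{(p)}$.

The first of the questions that close \cite{I1} is whether the two model
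structures are right proper. We answer it for all coefficients.

\begin{thm}\label{thm:proper}
Let $\C$ be an admissible class of abelian groups with a non-zero member.
Its model structure is right proper if and only if there is a prime $p$
such that every member of $\C$ is a finite $p$-group.

Thus, for a non-zero ring $R$, the structure of \cite[Thm.~1.1]{I1} is
right proper exactly when $R$ is finite of prime power order, and the
structure of \cite[Thm.~1.2]{I1} is never right proper.
\end{thm}

The main work lies in the implication $(4)\Rightarrow(1)$ of Theorem
\ref{thm:main}. Prze\'zdziecki \cite{P} showed how to turn a rigid class
of graphs into a class of abelian groups with no homomorphisms between
distinct members. That suffices for cohomology in degrees $0$ and $1$, and
we use it for statement (5). For cohomology in all degrees one must also
control $\Ext$ groups. We first do this among the representations of a
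quiver. We then construct a triangulated functor on $D(\Z)$ that attains
every representation of that quiver as its value on some group.

\subsection{Background}

A space is a simplicial set. As in \cite{I1}, factorizations in a model
category need not be functorial. Classes are handled in von
Neumann-Bernays-G\"odel set theory with global choice, a conservative
extension of ZFC.

We use two equivalent forms of Vop\v{e}nka's principle
\cite[Ch.~6 and Appendix]{AR}. The first says that every proper class of
structures of one first-order signature has two distinct members with an
elementary embedding between them. The second says that no proper class of
graphs is \textbf{rigid}. Here a graph is a set with a binary relation,
and a class is rigid if the only homomorphisms between its members are
identities.

\subsection{Organization}

Section \ref{sec:prelim} collects facts about pro-spaces. Section
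\ref{sec:exist} proves Theorem \ref{thm:zfc} and derives admissibility
from Vop\v{e}nka's principle. Sections \ref{sec:quiver} and
\ref{sec:real} are purely algebraic, and Section \ref{sec:fail} uses them
to finish Theorem \ref{thm:main}. Right properness is treated in Section
\ref{sec:proper}. Section \ref{sec:ques} records what we have not settled.

\section{Pro-Spaces and Nilpotent Spaces}\label{sec:prelim}

\subsection{Pro-Spaces}

We write $cA$ for the constant pro-space on $A$, so that
$\Map(X,cA)=\colim_s\Map(X_s,A)$. The category of pro-spaces has all small
limits and colimits. Finite ones can be computed levelwise, and the
functors $\Hom(-,cA)$ and $\Map(-,cA)$ turn cofiltered limits into
filtered colimits \cite{I3}.

The strict model structure \cite{I2} is proper and simplicial. Its
cofibrations are the essentially levelwise monomorphisms, so all objects
are cofibrant, and $c$ takes Kan fibrations to strict fibrations. For a
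Kan complex $A$, the functor $\Map(-,cA)$ therefore takes cofibrations to
Kan fibrations and strict weak equivalences to weak equivalences.

A \textbf{$K$-acyclic cofibration} is a cofibration that is a
$K$-equivalence. A \textbf{$K$-fibration} is a map with the right lifting
property for all of these; this makes sense whether or not $K$ is
admissible. Consider the maps
\[
\rho(A,k)\colon cA^{\Delta^k}\to cA^{\bd^k},\qquad k\geq 0.
\]
By adjunction, a map $f$ has the left lifting property for all
$\rho(A,k)$ with $k\geq0$ if and only if $\Map(f,cA)$ is an acyclic Kan
fibration. So $\rho(A,k)$ is a $K$-fibration when $A$ is in $K$.

For a class $\C$ of abelian groups, let $\EM(\C)$ be the class of the
standard simplicial abelian groups $K(M,n)$ with $M$ in $\C$ and
$n\geq0$. Since $\Map(X,cK(M,n))$ is a simplicial abelian group with
$\pi_i=H^{n-i}(X;M)$, the $\EM(\C)$-equivalences are the
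$\C$-equivalences. We speak of $\C$-fibrations, and so on, accordingly.

\subsection{Nilpotent Spaces}

Following \cite[Defn.~3.1]{I1}, the \textbf{$K$-nilpotent} spaces form the
smallest class of Kan complexes that contains the point, is closed under
weak equivalence, and contains $N\times_{A^{\bd^k}}A^{\Delta^k}$ whenever
it contains $N$ and $A$ is in $K$. Each of them is $S$-nilpotent for some
finite subset $S$ of $K$. We quote the following from \cite{CI}; see
\cite[Thms.~2.2 and 3.3]{I1}.

\begin{thm}\label{thm:CI}
Every set $S$ of Kan complexes is admissible. Each fibrant object of its
model structure is isomorphic to a levelwise $S$-nilpotent pro-space.
\end{thm}

A class of abelian groups is \textbf{wide} if it contains $0$ and is closed
under isomorphisms, extensions, and kernels and cokernels of maps between
its members.

\begin{lem}\label{lem:wide}
Let $H$ be a homological functor on $D(\Z)$. The groups $M$ such that
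$H(M[n])=0$ for all $n$ form a wide class that is closed under direct
summands.
\end{lem}

\begin{proof}
Extensions and summands are clear. The cone of a homomorphism $f$ is
isomorphic in $D(\Z)$ to $\operatorname{coker}f\oplus(\ker f)[1]$, which
gives the rest.
\end{proof}

\begin{lem}\label{lem:pi}
If $\T$ is wide and $N$ is $\EM(\T)$-nilpotent, then $\pi_n(N,x)$ belongs
to $\T$ for all $n\geq2$ and all base points $x$.
\end{lem}

\begin{proof}
Suppose that the claim holds for $N$, and let $N'\to N$ be a base change of
$K(M,m)^{\Delta^k}\to K(M,m)^{\bd^k}$ with $M$ in $\T$. A non-empty fiber
$F$ is equivalent to $\Omega^kK(M,m)$, so $\pi_jF$ is $0$ or $M$ for
$j\geq1$. For $n\geq2$, the group $\pi_nN'$ is an extension of the kernel
of $\pi_nN\to\pi_{n-1}F$ by the cokernel of $\pi_{n+1}N\to\pi_nF$.
\end{proof}

\section{Model Structures from Solution Sets}\label{sec:exist}

\begin{prop}\label{prop:factor}
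Suppose that $K$ has solution sets. Every map $f\colon X\to Y$ of
pro-spaces factors as
\[
X\xrightarrow{\ i\ }Z'\xrightarrow{\ r\ }Z=\lim_nZ_n\longrightarrow Z_0=Y,
\]
where $i$ is a $K$-acyclic cofibration, $r$ is a strict acyclic fibration,
and each $Z_{n+1}\to Z_n$ is a base change of a product of maps
$\rho(B,k)$ with $B$ in $K$. If $Y$ is a point, then $Z'$ can be taken to
be levelwise $K$-nilpotent.
\end{prop}

\begin{proof}
Start with $f_0=f$, and suppose that $f_n\colon X\to Z_n$ has been built.
Commutative squares from $f_n$ to $\rho(A,k)$ correspond to maps
$Q^k\to cA$, where
\[
Q^k=(X\times\Delta^k)\amalg_{X\times\bd^k}(Z_n\times\bd^k).
\]
Any such map is represented on some level $Q^k_s$. Let $S_n$ be the union
of the solution sets of all the spaces $Q^k_s$. Then every square from
$f_n$ to some $\rho(A,k)$ with $A$ in $K$ factors through a square from
$f_n$ to some $\rho(B,k)$ with $B$ in $S_n$. The latter squares form a
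set. Take the product of the maps $\rho(B,k)$ over this set, and let
$Z_{n+1}\to Z_n$ be its base change. The squares provide a lift
$f_{n+1}\colon X\to Z_{n+1}$.

Consider a square from $X\to Z$ to $\rho(A,k)$ with $A$ in $K$. The map
$Z\to cA^{\bd^k}$ factors through some $Z_n$, and by construction a
diagonal exists on $Z_{n+1}$. Hence $X\to Z$ is a $K$-equivalence. Factor
it as a cofibration $i$ followed by a strict acyclic fibration $r$.

With $S=\bigcup S_n$, the map $Z'\to Y$ is an $S$-fibration. So the last
claim follows from Theorem \ref{thm:CI}.
\end{proof}

\begin{defn}
A class $\C$ of abelian groups \textbf{has solution sets} if, for each
abelian group $F$, there is a set $\C_F\subseteq\C$ such that every
homomorphism from $F$ to a member of $\C$ factors through a member of
$\C_F$.
\end{defn}

Maps $X\to K(M,n)$ correspond, naturally in $M$, to homomorphisms into $M$
from the group of normalized $n$-chains of $X$ modulo boundaries. So
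$\EM(\C)$ has solution sets if $\C$ does.

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
The retract and two-out-of-three axioms are clear. One lifting axiom holds
by definition, and Proposition \ref{prop:factor} gives the factorization
into a $K$-acyclic cofibration and a $K$-fibration. Strict acyclic
fibrations are $K$-fibrations and $K$-equivalences. Conversely, factor a
map with both properties as a cofibration followed by a strict acyclic
fibration. The cofibration is $K$-acyclic, so the map is a retract of the
strict acyclic fibration. The other two axioms therefore follow from the
strict structure.

Left properness holds because all objects are cofibrant. Let $i$ be a
$K$-acyclic cofibration and let $j$ be a monomorphism of finite simplicial
sets. For $A$ in $K$, the functor $\Map(-,cA)$ takes their pushout-product
to the pullback-power of the acyclic fibration $\Map(i,cA)$ by $j$, which
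is again an acyclic fibration. Together with the strict case, this shows
that the structure is simplicial.

In (1), each module is additively a direct sum of cyclic groups or of
copies of $\Q$. Adding all direct summands to the class does not change
the equivalences. The enlarged class has solution sets, because the image
of a group $F$ lies in a summand of cardinality at most $|F|+\aleph_0$.

For (2), let $J$ be a divisible abelian group. By Brown representability,
the cohomology theory $\Hom(E_*(-),J)$ is represented by spaces $A(J,n)$,
which we may take to be simplicial groups. Then
\[
\pi_i\Map(X,cA(J,n))=\Hom(E_{n-i}(X),cJ),
\]
with $\Hom$ taken in pro-abelian groups. The functors $\Hom(-,cJ)$ are
exact. They also detect zero objects, as one sees by embedding each level
of a pro-group in a divisible group. Hence they jointly detect
isomorphisms. So the maps in (2) are the $K$-equivalences, where $K$ is
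the class of all Kan complexes equivalent to some $A(J,n)$.

Fix a space $X$. A homomorphism $E_n(X)\to J$ lands in a divisible subgroup
$J'$ of cardinality at most $|E_n(X)|+\aleph_0$. So any map
$u\colon X\to A$ with $A$ in $K$ factors up to homotopy through one of a
set of maps $X\to A(J',n)$. Factor each of these as a cofibration
$X\to B$ followed by an acyclic fibration. By homotopy extension, $u$
factors strictly through one of the spaces $B$.
\end{proof}

\begin{prop}\label{prop:VP}
Under Vop\v{e}nka's principle, every class $K$ of Kan complexes has
solution sets.
\end{prop}

\begin{proof}
Fix $X$. Call a map $X\to A$ with $A$ in $K$ minimal if it does not factor
through a member of $K$ of smaller cardinality. Every map from $X$ to a
member of $K$ factors through a minimal one, so it suffices to bound the
cardinalities of the targets of minimal maps. If there is no bound, choose
a proper class of minimal maps whose targets have distinct cardinalities.
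Spaces under $X$ are structures of a fixed signature, with a constant for
each simplex of $X$. Vop\v{e}nka's principle gives an embedding under $X$
of one target in another, contrary to the minimality of the larger one.
\end{proof}

\section{Orthogonal Representations of a Quiver}\label{sec:quiver}

Fix a set $I$ of cardinality $2^{\aleph_0}$. Let $\Gamma$ be the quiver
with vertex set $I\amalg\{0\}$ and two arrows $a_i,b_i\colon i\to0$ for
each $i$ in $I$. A representation $V$ consists of rational vector spaces
$V_0$ and $V_i$ with linear maps $a_i,b_i\colon V_i\to V_0$.
Representations form a Grothendieck category in which every object has a
projective resolution of length at most one. We write $D(\Gamma)$ for the
derived category, $\Ext$ for $\Ext^1$, and $S_v$ for the one-dimensional
representation at a vertex $v$.

In this section, a \textbf{module} is a rational vector space with
endomorphisms $T_i$ for $i$ in $I$. We view it as a representation in which
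$a_i$ is the identity and $b_i=T_i$. Up to isomorphism, the modules are the
representations with all $a_i$ invertible. They form a full subcategory
that is closed under extensions and directed unions.

For the rest of the section, assume that Vop\v{e}nka's principle fails. Fix
a rigid class of graphs $R_\beta$, indexed by the ordinals. None of them is
empty.

\begin{prop}\label{prop:bricks}
There are non-zero modules $U_\beta$, one for each ordinal, and indices
$*,i_0,i_1,\dots$ in $I$ such that
\begin{enumerate}
\item $\End(U_\beta)=\Q$, and $\Hom(U_\beta,U_\gamma)=0$ for
$\beta\neq\gamma$;
\item the map $(T_{i_n})_n\colon U_\beta\to\prod_{n<\omega}U_\beta$ is
bijective;
\item $T_*$ is zero on $U_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
The first part of the proof adapts an argument of Prze\'zdziecki
\cite[\S3]{P}. For a non-empty graph $R$, let $W(R)$ be the vector space
whose basis is the set of sequences $s\colon\omega\to R$. Equip it with the
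operators $s\mapsto s\sigma$ for all $\sigma\colon\omega\to\omega$. Add the
projection $\epsilon$ that fixes $s$ if $(s(0),s(1))$ is an edge and kills
$s$ otherwise. We claim that a linear map $f\colon W(R)\to W(R')$
commuting with these operators is a linear combination of maps induced by
graph homomorphisms.

Let $s$ have image $C$, and choose $r\colon C\to\omega$ with
$sr=\mathrm{id}$. Since $s$ is fixed by $\sigma=rs$, so is $f(s)$.
Therefore $f(s)=\mu_C\circ s$ for a unique finite linear combination
$\mu_C$ of functions $C\to R'$. Every sequence $s'$ in $C$ has the form
$s\sigma'$, so $f(s')=\mu_C\circ s'$. Thus $\mu_C$ depends only on $C$, and
it is compatible with restriction.

The number of terms of $\mu_C$ is non-decreasing in $C$. It is bounded,
because a countable union of countable sets is countable. Let it be maximal
at $C_0$. For $C\supseteq C_0$, restriction matches the terms of $\mu_C$
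bijectively with those of $\mu_{C_0}$. The terms therefore glue to
functions $g_1,\dots,g_m\colon R\to R'$, distinct on $C_0$, such that
$f(s)=\sum c_j\,g_js$ for all $s$, with fixed non-zero coefficients $c_j$.
Given an edge $(x,y)$, choose $s$ that begins with $x,y$ and whose image
contains $C_0$. The sequences $g_js$ are distinct and
$\epsilon f(s)=f(s)$, so each $(g_jx,g_jy)$ is an edge. This proves the
claim.

Now put $U_\beta=\prod_{k<\omega}W(R_\beta)$. Let the operators above act
coordinatewise. Add the zero operator $T_*$, and the operators $\tau^*$
given by $(\tau^*u)_k=u_{\tau(k)}$ for all $\tau\colon\omega\to\omega$.
Index this whole family by $I$. A map $\phi\colon U_\beta\to U_\gamma$ that
commutes with $\tau^*$ for all constant $\tau$ preserves the diagonals, and
$\phi(u)_k=f(u_k)$ for the induced map $f$ of diagonals. So (1) follows
from the claim and rigidity. For (2), choose a bijection
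$\langle-,-\rangle\colon\omega\times\omega\to\omega$ and let
$T_{i_n}=\langle n,-\rangle^*$.
\end{proof}

A module $N$ is \textbf{filtered} if it comes with a continuous chain of
submodules $(N_\alpha)_{\alpha\leq\delta}$ such that $N_0=0$,
$N_\delta=N$, and each $N_{\alpha+1}/N_\alpha$ is isomorphic to some
$U_\gamma$. Property (2) was arranged for the sake of the next lemma. It
says that $U_\beta$, however large, behaves like a finitely generated
module toward such chains.

\begin{lem}\label{lem:small}
If $N$ is filtered and $\delta$ is a limit ordinal, then every map
$\phi\colon U_\beta\to N$ lands in some $N_\alpha$ with $\alpha<\delta$.
\end{lem}

\begin{proof}
Otherwise there are ordinals $\alpha_0<\alpha_1<\cdots$ below $\delta$ and
elements $u_n$ with
$\phi(u_n)\in N_{\alpha_{n+1}}\setminus N_{\alpha_n}$. Let
$\alpha=\sup\alpha_n$, and choose $u$ with $T_{i_n}u=u_n$ for all $n$. The
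class of $\phi(u)$ in $N/N_\alpha$ is killed by every $T_{i_n}$. These
operators have no common kernel on any $U_\gamma$. Looking at the first
stage that contains a given element, we see that they have none on
$N/N_\alpha$ either. So $\phi(u)$ lies in $N_\alpha$, and hence in some
$N_{\alpha_m}$. Then $\phi(u_m)=T_{i_m}\phi(u)$ lies in $N_{\alpha_m}$,
which is a contradiction.
\end{proof}

We now kill $\Ext$ groups by transfinite extension, in the manner of Eklof
and Trlifaj \cite{ET}. The lemma ensures that no homomorphisms appear in
the process.

\begin{prop}\label{prop:orth}
For each ordinal $\beta$ there is a module $V_\beta\supseteq U_\beta$ such
that
\begin{enumerate}
\item $V_\beta$ lies in the localizing subcategory of $D(\Gamma)$ generated
by the $U_\gamma$ with $\gamma\leq\beta$;
\item $\Hom(U_\gamma,V_\beta)=\Ext(U_\gamma,V_\beta)=0$ for all
$\gamma<\beta$;
\item for each non-zero $x$ in $U_\beta$, the map $S_0\to V_\beta$ defined
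by $x$ induces a non-zero map $\Ext(U_\beta,S_0)\to\Ext(U_\beta,V_\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
We enlarge $U_\beta$ through filtered modules $N$ such that
$\Hom(U_\gamma,N)=0$ for all $\gamma<\beta$. Given a non-zero class $e$ in
$\Ext(U_\gamma,N)$ with $\gamma<\beta$, form the corresponding extension
\[
0\to N\to N^+\to U_\gamma\to0.
\]
Then $e$ dies in $\Ext(U_\gamma,N^+)$. For $\gamma'<\beta$, the group
$\Hom(U_{\gamma'},N^+)$ is the kernel of
$\Hom(U_{\gamma'},U_\gamma)\to\Ext(U_{\gamma'},N)$, which is zero by
Proposition \ref{prop:bricks}(1). At limit stages we take unions, and Lemma
\ref{lem:small} keeps the $\Hom$ groups zero.

In one round, we well-order all the classes $e$ present at the start and
kill in turn each one that has not already died. Choose a regular cardinal
$\kappa$ so large that the functors $\Ext(U_\gamma,-)$ for $\gamma<\beta$
commute with $\kappa$-directed unions. After $\kappa$ rounds we obtain a
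module $V_\beta$ that satisfies (2). Localizing subcategories are closed
under extensions and directed unions \cite{AJS}, so (1) holds.

The quotient $V_\beta/U_\beta$ is filtered by modules $U_\gamma$ with
$\gamma<\beta$. Induction along the filtration, using Lemma
\ref{lem:small}, gives $\Hom(U_\beta,V_\beta/U_\beta)=0$. Thus
$\Ext(U_\beta,U_\beta)\to\Ext(U_\beta,V_\beta)$ is injective, and it
suffices to prove (3) with $U_\beta$ in place of $V_\beta$.

Choose a non-zero linear form $\xi$ on $U_\beta$. Define an extension $E$
of $U_\beta$ by $S_0$ as follows: $E_0=\Q\oplus U_\beta$, $E_i=U_\beta$,
$a_iu=(0,u)$, $b_iu=(0,T_iu)$ for $i\neq*$, and $b_*u=(\xi(u),0)$. Its
pushout along $x\colon S_0\to U_\beta$ is a module on which $T_*$ is
non-zero. So this pushout is not isomorphic to $U_\beta\oplus U_\beta$.
\end{proof}

\section{Realizing Representations by Abelian Groups}\label{sec:real}

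This section makes no set-theoretic assumption. Fix a prime $p$, and choose
$p$-adic integers $\theta_v$, one for each vertex $v$ of $\Gamma$, that are
algebraically independent over $\Q$. Put
\[
L_v=\Z_p\cap(\Q+\Q\theta_v)\subset\Q_p.
\]
This is a classical source of rigid groups; compare \cite{Co}. Each $L_v$
is a torsion-free $\Z_{(p)}$-module of rank two, and $L_v/\Z_{(p)}\cong\Q$.

\begin{lem}\label{lem:L}
We have $\End(L_v)\otimes\Q=\Q$, and $\Hom(L_v,L_w)=0$ for $v\neq w$. For
$i$ in $I$, the space $\Ext(L_i,L_0)\otimes\Q$ is infinite-dimensional.
\end{lem}

\begin{proof}
Since $\Hom(\Q,\Z_p)=0$, a homomorphism $\phi\colon L_v\to L_w$ is
multiplication by $z=\phi(1)$. Both $z$ and $z\theta_v$ lie in
$\Q+\Q\theta_w$. By algebraic independence, $z$ is rational if $v=w$ and
zero otherwise.

The group $\Z_p/L_0$ is a rational vector space of uncountable dimension,
and $\Hom(\Q,\Z_p/L_0)$ embeds in $\Ext(\Q,L_0)$. The kernel of
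$\Ext(\Q,L_0)\to\Ext(L_i,L_0)$ is a quotient of the countable group
$\Hom(\Z_{(p)},L_0)$. This proves the last claim.
\end{proof}

Let $B_0=L_0$. For each $i$ in $I$, choose an extension
\[
0\to L_0\oplus L_0\to B_i\to L_i\to0
\]
whose two components are linearly independent in $\Ext(L_i,L_0)\otimes\Q$.
For an abelian group $B$, let $F(B)$ be the two-term free resolution that
begins with the free abelian group on the set $B$. It is functorial in $B$,
and it is countable when $B$ is. For a complex $M$ of abelian groups,
define
\[
G(M)_v=\Hom^\bullet(F(B_v),M)\otimes\Q.
\]
The two inclusions $B_0\to B_i$ make $G(M)$ a complex of representations,
and we obtain a triangulated functor $G\colon D(\Z)\to D(\Gamma)$. When $M$
is a group, $G(M)$ lies in degrees $0$ and $1$, and its cohomology is
\[
G^0(M)_v=\Hom(B_v,M)\otimes\Q,\qquad G^1(M)_v=\Ext(B_v,M)\otimes\Q.
\]
The independence of the two components gives $\Hom(B_i,L_0)\otimes\Q=0$.
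With Lemma \ref{lem:L}, this shows that $G^0(L_v)\cong S_v$ for every $v$,
with generator the projection $B_v\to L_v$.

\begin{thm}\label{thm:real}
For every representation $V$ there is a torsion-free $\Z_{(p)}$-module $M$
with $G^0(M)\cong V$ and $G^1(M)=0$. Thus $G(M)\cong V$ in $D(\Gamma)$.
\end{thm}

\begin{proof}
Each $B_v$ has finite rank. So $G^0$ commutes with direct sums of
torsion-free groups, and with unions of chains of pure subgroups of a
torsion-free group.

We first arrange that $G^0(M)\cong V$. Let $V'\subseteq V$ be the
subrepresentation concentrated at the vertex $0$, and let $N$ be a direct
sum of copies of $L_0$ with $G^0(N)=V'$. Then $\Hom(L_0,N)$ is a subgroup
of $V_0$ that spans it. Choose a basis of each $V_i$, scaled so that $a_iw$
and $b_iw$ lie in $\Hom(L_0,N)$ for every basis vector $w$. For each pair
$(i,w)$, attach a copy of $B_i$ to $N$ by pushout along
$(a_iw,b_iw)\colon L_0\oplus L_0\to N$. The result is an extension
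\[
0\to N\to M\to\textstyle\bigoplus_{(i,w)}L_i\to0.
\]
Sending $w$ to the corresponding map $B_i\to M$ defines a morphism
$V\to G^0(M)$. It restricts to the identification $V'=G^0(N)$, and it
induces an isomorphism $V/V'\to G^0(\bigoplus L_i)$. Since $G^0$ is left
exact, the morphism is an isomorphism.

Next we kill $G^1(M)$ without changing $G^0(M)$. Suppose that
$e\in G^1(M)_v$ spans a copy of $S_v$. Then a non-zero multiple of $e$ comes
from $\Ext(L_v,M)$. This is clear if $v=0$. If $v=i$, it follows from
$a_ie=b_ie=0$ and the exact sequence
\[
\Ext(L_i,M)\to\Ext(B_i,M)\to\Ext(L_0\oplus L_0,M).
\]
Let $0\to M\to M^+\to L_v\to0$ be the corresponding extension. In the exact
sequence
\[
0\to G^0(M)\to G^0(M^+)\to S_v\to G^1(M)\to G^1(M^+),
\]
the generator of $S_v$ maps to a non-zero multiple of $e$. Hence
$G^0(M^+)=G^0(M)$, and $e$ dies in $G^1(M^+)$.

Every non-zero element of $G^1(M)_0$ spans a copy of $S_0$, so it can be
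killed in one step. An element $e$ of $G^1(M)_i$ can be killed in at most
three steps, by treating $a_ie$, then $b_ie$, and then $e$. Iterate in
rounds as in Proposition \ref{prop:orth}, taking unions at limit stages.
Each stage is a torsion-free $\Z_{(p)}$-module that is pure in the later
ones, so $G^0$ never changes. The resolutions $F(B_v)$ are countable, so
$G^1$ commutes with unions of chains of cofinality $\omega_1$. After
$\omega_1$ rounds it is zero.
\end{proof}

\section{Classes with No Model Structure}\label{sec:fail}

Throughout this section, until the final proof, assume that Vop\v{e}nka's
principle fails.

\subsection{Ordinary Cohomology}

By Theorem \ref{thm:real}, we may choose torsion-free $\Z_{(p)}$-modules
$M_\beta$ with $G(M_\beta)\cong V_\beta$. Choose homomorphisms
$x_\beta\colon L_0\to M_\beta$ whose classes in $G^0(M_\beta)_0$ are
non-zero elements of $U_\beta$.

For an ordinal $\lambda$, let $\cP_\lambda$ be the class of abelian groups
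$M$ such that
\[
\Hom_{D(\Gamma)}(U_\gamma,G(M)[n])=0
\quad\text{for all $\gamma<\lambda$ and all $n$.}
\]
These classes decrease as $\lambda$ grows. By Proposition
\ref{prop:orth}(2), $M_\beta$ belongs to $\cP_\lambda$ whenever
$\beta\geq\lambda$.

\begin{lem}\label{lem:P}
The class $\cP_\lambda$ has solution sets.
\end{lem}

\begin{proof}
Choose a resolution $Q_\gamma$ of $U_\gamma$, of length one, by sums of the
standard projectives at the vertices. A group $M$ is in $\cP_\lambda$
exactly when the complex
\[
\Phi(M)=\prod_{\gamma<\lambda}\Hom^\bullet(Q_\gamma,G(M))
\]
is acyclic. There is an infinite cardinal $\kappa$ such that each term of
$\Phi$ is a product of at most $\kappa$ functors $\Hom(F',-)\otimes\Q$, with
$F'$ countable and free. So $\Phi$ preserves inclusions and
$\kappa^+$-directed unions. Moreover, $|\Phi(M)|\leq\mu$ whenever
$|M|\leq\mu$ and $\mu=\mu^\kappa$ is infinite.

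Given $F\to M$ with $M$ in $\cP_\lambda$, put $\mu=(|F|+2)^\kappa$. Starting
from the image of $F$, build a chain $(M^\alpha)_{\alpha<\kappa^+}$ of
subgroups of $M$ of cardinality at most $\mu$ such that every cycle of
$\Phi(M^\alpha)$ is a boundary in $\Phi(M^{\alpha+1})$. The union lies in
$\cP_\lambda$ and has cardinality at most $\mu$.
\end{proof}

\begin{lem}\label{lem:T}
For each $\beta$ there is a wide class $\T_\beta$ that contains
$\cP_{\beta+1}$ and all $M_\gamma$ with $\gamma\neq\beta$, such that
$x_\beta$ factors through no member of $\T_\beta$.
\end{lem}

\begin{proof}
We use Bousfield localization away from a set of objects in the derived
category of a Grothendieck category \cite{AJS}. It provides a triangulated
functor $P$ on $D(\Gamma)$ and a natural map $\eta\colon\mathrm{id}\to P$
with two properties. First, $P$ kills the localizing subcategory generated
by the $U_\gamma$ with $\gamma<\beta$. Second, $\eta_W$ is an isomorphism if
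$\Hom(U_\gamma,W[n])=0$ for all $\gamma<\beta$ and all $n$.

Apply Lemma \ref{lem:wide} to
\[
H(M)=\Hom_{D(\Gamma)}(U_\beta,PG(M)[1]),
\]
and call the resulting wide class $\T_\beta$. For $\gamma<\beta$,
Proposition \ref{prop:orth}(1) gives $PG(M_\gamma)=0$, so $M_\gamma$ is in
$\T_\beta$. If $M$ is in $\cP_{\beta+1}$, then $PG(M)\cong G(M)$, and so $M$
is in $\T_\beta$. This covers the $M_\gamma$ with $\gamma>\beta$.

By Proposition \ref{prop:orth}(2), $PG(M_\beta)\cong V_\beta$. The composite
\[
S_0=G^0(L_0)\to G(L_0)\xrightarrow{\ \eta\ }PG(L_0)
\xrightarrow{PG(x_\beta)}PG(M_\beta)\cong V_\beta
\]
is the map defined by the element $x_\beta$ of $U_\beta$. Proposition
\ref{prop:orth}(3) now shows that $H(x_\beta)\neq0$. So $x_\beta$ does not
factor through a group on which $H$ vanishes.
\end{proof}

\begin{thm}\label{thm:fail}
Let $\C$ be the class of all the groups $M_\beta$, and let $X=K(L_0,2)$.
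There is no $\C$-equivalence $cX\to Y$ such that $Y\to*$ is a
$\C$-fibration. In particular, $\C$ is not admissible.
\end{thm}

\begin{proof}
Suppose that $cX\to Y$ is such a map. Regard $x_\beta$ as an element of
$H^2(X;M_\beta)=\Hom(L_0,M_\beta)$. It is the restriction of a class
$y_\beta$ in $H^2(Y_{s(\beta)};M_\beta)$ for some index $s(\beta)$. The
indices of $Y$ form a set. So there are an index $s$ and an infinite set $J$
of ordinals such that $s(\beta)=s$ for all $\beta$ in $J$. Choose $\lambda$
larger than every member of $J$, and put
\[
\C'=\{M_\gamma:\gamma<\lambda\}\cup\cP_\lambda.
\]
This class contains $\C$, and it has solution sets by Lemma \ref{lem:P}.

Proposition \ref{prop:factor} gives a $\C'$-acyclic cofibration $cX\to Z$
with $Z$ levelwise $\EM(\C')$-nilpotent. It is also $\C$-acyclic, so
$cX\to Y$ extends over $Z$. Therefore $X\to Y_s$ factors as
\[
X\to Z_t\to Y_s
\]
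for some index $t$.

The space $Z_t$ is built using only finitely many groups. Each of them lies
in $\cP_\lambda$ or is $M_\gamma$ for $\gamma$ in a finite set $J_0$. Choose
$\beta$ in $J\setminus J_0$. Since $\cP_\lambda\subseteq\cP_{\beta+1}$, all
of these groups belong to $\T_\beta$. By Lemma \ref{lem:pi}, so does
$\pi_2Z_t$. Evaluating $y_\beta$ on spheres factors $x_\beta$ as
\[
L_0=\pi_2X\to\pi_2Z_t\to M_\beta,
\]
which contradicts Lemma \ref{lem:T}.
\end{proof}

A strictly fibrant pro-space that is local for the $\C$-equivalences has the
lifting property in the theorem. So the localization also fails to exist in
the $\infty$-categorical sense of \cite{H}.

\subsection{Arbitrary Cofibrations}

\begin{prop}\label{prop:large}
There is a class $K$ of spaces of the form $K(A,1)$ such that the
$K$-equivalences are not the weak equivalences of any model structure on
pro-spaces.
\end{prop}

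\begin{proof}
Prze\'zdziecki \cite{P} constructs a functor $\Psi$ from graphs to abelian
groups such that the natural map
$\Z[\Hom(R,R')]\to\Hom(\Psi R,\Psi R')$ is always an isomorphism. Sets with
two binary relations embed fully into graphs \cite[Thm.~2.65]{AR}, so we may
regard $\Psi$ as defined on them.

Split a rigid class of graphs into two families $R_\beta$ and $R'_\beta$
indexed by the ordinals, and give each graph the total relation as its second
relation. A map from one of them to a disjoint union of them then lands in a
single summand. Put
\[
O=\Psi(\emptyset),\qquad N_\lambda=\Psi(R_\lambda),\qquad
A_\beta=\Psi\Bigl(R'_\beta\amalg\coprod_{\lambda\leq\beta}R_\lambda\Bigr).
\]
These groups come with canonical maps from $O$, and $\Hom(O,A_\gamma)=\Z$.
The restriction $\Hom(N_\lambda,A_\gamma)\to\Hom(O,A_\gamma)$ is an
isomorphism if $\lambda\leq\gamma$, and its source is zero otherwise.
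Likewise, $\Hom(A_\beta,A_\gamma)\to\Hom(O,A_\gamma)$ is an isomorphism if
$\beta=\gamma$, and its source is zero otherwise.

Let $K$ consist of the spaces $K(A_\gamma,1)$. Let $Z^\beta$ be the pro-space
with levels $K(N_{\beta+1}\oplus\bigoplus_{\gamma\in F}A_\gamma,1)$, where
$F$ runs over the finite sets of ordinals $\gamma\leq\beta$ and the structure
maps are projections. By the formulas above, the canonical map
$cK(O,1)\to Z^\beta$ is an isomorphism on $H^0(-;A_\gamma)$ and
$H^1(-;A_\gamma)$ for all $\gamma$. So it is a $K$-equivalence.

Using the inclusion of the summand $A_\beta$, we obtain a zigzag
\[
cK(O,1)\to cK(A_\beta,1)\to Z^\beta\xleftarrow{\ \sim\ }cK(O,1).
\]
It acts on $H^1(K(O,1);A_\gamma)=\Z$ as the identity if $\gamma=\beta$, and as
zero otherwise. After the $K$-equivalences are inverted, $cK(O,1)$ thus has a
proper class of distinct endomorphisms. This cannot happen in the homotopy
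category of a model category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:VP} and Theorem \ref{thm:zfc} show that (1) implies
(2). The implications $(2)\Rightarrow(3)\Rightarrow(4)$ and
$(2)\Rightarrow(5)$ are immediate. If (1) fails, then Theorem \ref{thm:fail}
refutes (4), and Proposition \ref{prop:large} refutes (5).
\end{proof}

\section{Right Properness}\label{sec:proper}

The two halves of Theorem \ref{thm:proper} are proved separately. The positive
half uses the Serre spectral sequence, as suggested in \cite{I1}. It rests on
the same nilpotence of group actions as Dwyer's convergence theorem \cite{D}.

\begin{prop}
Let $\C$ be a class of finite $p$-groups with a non-zero member. Then its
model structure is right proper.
\end{prop}

\begin{proof}
For a level map $f$, relative cohomology $H^*(f;-)$ extends to a homological
functor on $D(\Z)$. A non-zero finite $p$-group $M$ is an iterated extension
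of copies of $\Z/p$, and $\Z/p$ is a summand of the kernel of $p\colon M\to M$.
By Lemma \ref{lem:wide}, we may therefore assume that $\C=\{\Z/p\}$.

Call a map $Z\to Y$ good if, for all $X\to X'\to Y$ such that $X\to X'$ is a
$\C$-equivalence, the map $X\times_YZ\to X'\times_YZ$ is a $\C$-equivalence.
Strict acyclic fibrations are good. Good maps are closed under base change,
composition, and retracts over $Y$. They are closed under cofiltered limits
over $Y$, because cohomology turns these into filtered colimits. Hence they
are also closed under products.

By the retract argument, every $\C$-fibration is a retract of a map $Z'\to Y$
as in Proposition \ref{prop:factor}. So it suffices to show that $\rho(A,k)$
is good for $A=K(\Z/p,n)$. The base $B=A^{\bd^k}$ has finitely many
components, and its fundamental groups are finite $p$-groups. Each fiber is
empty or equivalent to $\Omega^kA$, so its mod $p$ cohomology is
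finite-dimensional in each degree. A finite $p$-group acts unipotently on a
finite-dimensional $\Z/p$-vector space. Therefore each local system
$\mathcal{H}^b$ of fiber cohomology has a finite filtration whose quotients
are constant with value $\Z/p$ on one component of $B$ and zero on the others.

For a pro-space $X$ over $cB$, cohomology with coefficients in such a quotient
is a natural direct summand of $H^*(X;\Z/p)$. So a $\C$-equivalence $X\to X'$
over $cB$ is an isomorphism on $H^*(-;\mathcal{H}^b)$ for all $b$. Choose a
level representation, and take the filtered colimit of the Serre spectral
sequences of the pulled back fibrations. The map is an isomorphism on
$E_2$-terms, and hence on abutments.
\end{proof}

The counterexamples use the direct limit modules that appear in Bass's work on
perfect rings \cite{B}.

\begin{prop}
Let $\C$ be admissible. Suppose that some member of $\C$ is infinite, or that
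two different primes divide the orders of finite members of $\C$. Then its
model structure is not right proper.
\end{prop}

\begin{proof}
We choose members $M$ and $N$ of $\C$, a prime field $k$, and elements
$g_1,g_2,\dots$ of $M$ such that
\begin{equation}\tag{$*$}
(g_1-1)(g_2-1)\cdots(g_n-1)\neq0\quad\text{in the group ring $k[M]$, for all $n$.}
\end{equation}
We also require that either $k=\Q$ and $N$ is a non-zero rational vector
space, or $k=\Z/q$ and multiplication by $q$ is not bijective on $N$.

In the first case, let $M=N$ be infinite, and take any $k$ that meets the
second requirement. For a non-zero $u$ in $k[M]$, some $g$ in $M$ translates
the support of $u$ off itself, and then $(g-1)u\neq0$. So the $g_n$ can be
chosen inductively. In the second case, let $p$ divide $|M|$ and let
$q\neq p$ divide $|N|$. Take $k=\Z/q$, and let every $g_n$ be the same element
$g$ of order $p$. The ring $k[\langle g\rangle]$ is a product of fields, so
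$g-1$ is not nilpotent.

Let $B=K(M,1)$. The group $\pi_2$ of $B\vee\bigvee_{n\geq1}S^2$ is the free
$\Z[M]$-module on the spheres $s_n$. Form $X$ by attaching $3$-cells along the
elements $s_n-(g_n-1)s_{n+1}$. The cellular boundary map of the pair $(X,B)$
is the identity, so the retraction $X\to B$ is an integral homology
equivalence. Hence $cX\to cB$ is a $\C$-equivalence.

Let $E\to B$ be the universal cover. For a $\C$-acyclic cofibration $i$, both
$\Map(i,cE)$ and $\Map(i,cB)$ are acyclic fibrations, since $E$ is
contractible and $B$ is in $\EM(\C)$. The corner map of $i$ and $cE\to cB$ is
therefore an acyclic fibration. So $cE\to cB$ is a $\C$-fibration.

The pullback $\tilde X=X\times_BE$ is the universal cover of $X$, and
\[
F=H_2(\tilde X;\Z)=\colim\bigl(\Z[M]\xrightarrow{g_1-1}\Z[M]
\xrightarrow{g_2-1}\cdots\bigr).
\]
By $(*)$, we have $F\otimes k\neq0$. If $k=\Q$, then $\Hom(F,N)\neq0$. If
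$k=\Z/q$, then $\Z/q$ is a summand of the cone of $q\colon F\to F$ in $D(\Z)$.
Since $\mathrm{RHom}(\Z/q,N)\neq0$, it follows that $\mathrm{RHom}(F,N)\neq0$.
In both cases, the universal coefficient theorem shows that
$H^2(\tilde X;N)$ or $H^3(\tilde X;N)$ is non-zero. Thus $c\tilde X\to cE$ is
not a $\C$-equivalence.
\end{proof}

These two propositions prove the first part of Theorem \ref{thm:proper}. The
second part follows because every non-zero ring has an infinite module.

\section{Questions}\label{sec:ques}

Two refinements of Theorem \ref{thm:main} are not settled by our methods.

\begin{ques}
For which rings $R$ does the admissibility of all classes of $R$-modules imply
Vop\v{e}nka's principle?
\end{ques}

The implication holds if there is a unital ring homomorphism from $R$ to the
ring of $n\times n$ matrices over $\Z_{(p)}$, for some $p$ and some $n\geq1$.
Indeed, the groups $M_\beta^n$ are then $R$-modules, and they define the same
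equivalences as the $M_\beta$. This covers rings of algebraic integers in
number fields and integral group rings. We do not know the answer for the
$p$-adic integers, which have no rigid modules like the $L_v$.

\begin{ques}
For the class $\C$ of Theorem \ref{thm:fail}, can the $\C$-equivalences be the
weak equivalences of a model structure with different cofibrations?
\end{ques}

Proposition \ref{prop:large} rules this out for a class that sees only $H^0$
and $H^1$. For cohomology in all degrees, our proof uses the usual
cofibrations.

\end{document}
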